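\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\infty}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dx}{\rd x}
\newcommand{\dy}{\rd y}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[A short proof of the improved Lieb-Oxford bound]{A short proof of the improved Lieb-Oxford bound on the indirect energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lieb-Oxford inequality bounds the indirect Coulomb energy of identical charges of density $\rho$ from below by $-c\int\rho^{4/3}$. Lewin, Lieb and Seiringer reached $c=1.58$ through a variational estimate and a large numerical optimization. We give a short proof with $c=1.505$, which needs no computer. It uses screening potentials due to P\'alsson, and replaces the delicate part of his argument by the inequality between arithmetic and geometric means. The variational estimate itself is recovered from our first lemma.
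\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}

Some of the most popular functionals of Density Functional Theory, such as PBE~\cite{PBE}, are designed to respect the Lieb-Oxford inequality~\cite{Lieb,LO}. Much effort has therefore gone into lowering its constant. Lewin, Lieb and Seiringer~\cite{LLS} obtained the value $1.58$. The known derivations of this or any better value require either a computer~\cite{LLS,Li} or a long chain of tight estimates~\cite{Palsson}. This paper gives a short one, whose only numerical step is to integrate the positive part of $3-5v+2v^4$ over $[0,1]$.

\subsubsection*{\textbf{The indirect Coulomb energy}}
For measures $\mu,\nu$ on $\R^3$, let
$$D(\mu,\nu):=\frac12\iint\frac{\rd\mu(x)\,\rd\nu(y)}{|x-y|},\qquad V_\mu:=\mu\ast|x|^{-1}.$$
Throughout, $\bP$ is a symmetric probability measure on $(\R^3)^N$ and $\rho$ is its density, that is, $N$ times its first marginal. We assume that $\rho\in L^{4/3}(\R^3)$. By the Hardy-Littlewood-Sobolev inequality, $D$ is finite and continuous on $L^1\cap L^{4/3}\subset L^{6/5}$. The \emph{indirect energy} is
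$$\cE_{\rm ind}[\bP]:=\int_{(\R^3)^N}\sum_{1\leq j<k\leq N}\frac1{|x_j-x_k|}\,\rd\bP-D(\rho,\rho).$$
We call $c_{\rm LO}$ the smallest $c$ such that $\cE_{\rm ind}[\bP]\geq-c\int\rho^{4/3}$ for all $N$ and $\bP$.

\subsubsection*{\textbf{The Lieb-Oxford bound}}
Lieb~\cite{Lieb} proved $c_{\rm LO}\leq8.52$. This was lowered to $1.68$ by Lieb and Oxford~\cite{LO} and to $1.64$ by Chan and Handy~\cite{CH}. In the other direction, $c_{\rm LO}\geq1.44$ by~\cite{CP,LLS19}. The main result of~\cite{LLS} is
\begin{equation}
c_{\rm LO}\leq\frac32\Big(\inf_{\mu,\nu}2I(\mu,\nu)D(\mu,\mu)^2\Big)^{\frac13}
\qquad\text{and, from this,}\qquad c_{\rm LO}\leq1.5765.
\label{eq:LLS}
\end{equation}
Here $\mu,\nu$ are radial probability measures and $I(\mu,\nu)$ is the value of an infinite-dimensional linear program, recalled in Section~\ref{sec:variational}. Nearly all the work lies in passing from the formula to the number. In~\cite{LLS} this involves an analysis of the linear program, its truncation and discretization, and a computer search over measures made of fifty shells. Some of the resulting errors are only controlled empirically.

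In Section~\ref{sec:proof} we prove directly that
\begin{equation}
\boxed{\cE_{\rm ind}[\bP]\geq-1.505\int_{\R^3}\rho(x)^{\frac43}\,\dx.}
\label{eq:main}
\end{equation}
See Theorem~\ref{thm:main} for the exact constant. Besides calculus, we only use Newton's theorem and textbook properties of Sobolev spaces~\cite{LL}.

Two recent works have already gone below $1.58$. Li~\cite{Li} reached $1.5342$ by a computer-assisted extension of~\cite{LLS}. P\'alsson~\cite{Palsson} proved that $c_{\rm LO}$ is at most, and in fact strictly below, the Lieb-Narnhofer constant $\frac9{10}(4\pi/3)^{1/3}\simeq1.4508$ of~\cite{LN}. Thus~\eqref{eq:main} is not a record, and its interest lies in the proof.

P\'alsson's work is the closest to ours. We take from it the screening potentials~\eqref{eq:w}, the use of a maximum in Lemma~\ref{lem:Onsager}, and the idea of treating the charge of a ball by the wave equation and Jensen's inequality. What we add is a way around the hardest part of his proof, in which a gradient error has to be compared with the gain in Jensen's inequality. We keep $\rho$ as the background and merge the two terms of the energy by the pointwise inequality~\eqref{eq:AMGM}, so that this error never appears. Remark~\ref{rmk:link} gives the details.

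The variational formula in~\eqref{eq:LLS} is no longer needed to obtain the number. In order to cover both halves of~\eqref{eq:LLS}, we deduce it from Lemma~\ref{lem:Onsager} in Section~\ref{sec:variational}. That short deduction follows~\cite{LLS} and we claim no novelty for it.

\section{An explicit estimate on the Lieb-Oxford constant}\label{sec:proof}

We work in the space $\dot H^1=\{f\in L^6(\R^3):\nabla f\in L^2\}$ of real functions, with
$$\langle f,g\rangle:=\frac1{8\pi}\int_{\R^3}\nabla f\cdot\nabla g,\qquad\|f\|^2:=\langle f,f\rangle.$$
For non-negative measures $\eta,\eta'$ of finite Coulomb energy, we have $\langle V_\eta,V_{\eta'}\rangle=D(\eta,\eta')$. Since $-\Delta V_\eta=4\pi\eta$, we also have $\langle V_\eta,f\rangle\geq0$ whenever $f\geq0$, and $2\langle V_\eta,f\rangle=\int f\eta$ when $\eta\in L^{6/5}$.

\subsubsection*{\textbf{Reduction to a one-body problem}}
When the $w_j$ are potentials of smeared charges, the following is Onsager's inequality~\cite{Onsager}. We need it for functions which are not superharmonic (compare~\cite[Eq.~(5)]{Palsson}).

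\begin{lemma}\label{lem:Onsager}
Let $\eta\geq0$ be a finite measure with $D(\eta,\eta)<\ii$. Let $x_1,\dots,x_N\in\R^3$ and let $w_j\in\dot H^1$ satisfy $w_j(y)\leq|y-x_j|^{-1}$. Then
$$\sum_{j<k}\frac1{|x_j-x_k|}\geq-D(\eta,\eta)+\sum_{j=1}^N\Big(2\langle V_\eta,w_j\rangle-\|w_j\|^2\Big).$$
\end{lemma}

\begin{proof}
Since $\min(w_j,M)\to w_j$ in $\dot H^1$ as $M\to\ii$, we may assume that $w_j\leq M$ for all $j$. The function $v_j=\min(|y-x_j|^{-1},M)$ is the potential of a unit charge spread uniformly over a sphere around $x_j$, so $2\langle v_j,v_k\rangle\leq|x_j-x_k|^{-1}$ by Newton's theorem. Let $\phi_j=v_j-w_j\geq0$ and $\phi=\max_j\phi_j$. Then $\phi_j\leq\phi\leq\sum_k\phi_k$. Moreover $\|\phi\|^2\leq\sum_k\|\phi_k\|^2$, because at almost every point $\nabla\phi$ is one of the $\nabla\phi_k$. Therefore
\begin{align*}
\Big\|\sum_jv_j-V_\eta\Big\|^2&\geq2\Big\langle\sum_jv_j-V_\eta,\phi\Big\rangle-\|\phi\|^2\\
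&\geq\sum_j\Big(2\langle v_j-V_\eta,\phi_j\rangle-\|\phi_j\|^2\Big)\\
&=\sum_j\Big(\|v_j-V_\eta\|^2-\|w_j-V_\eta\|^2\Big).
\end{align*}
Expanding the squares gives the claim.
\end{proof}

Given a measurable family of functions $w_x\in\dot H^1$ with $w_x(y)\leq|x-y|^{-1}$, we take $w_j=w_{x_j}$ and average over $\bP$. This gives
\begin{equation}
-\cE_{\rm ind}[\bP]\leq D(\rho,\rho)+D(\eta,\eta)+\int\rho(x)\Big(\|w_x\|^2-2\langle V_\eta,w_x\rangle\Big)\dx.
\label{eq:one_body}
\end{equation}

\subsubsection*{\textbf{The screening potentials}}
To bound $c_{\rm LO}$ we may assume that $\rho\in C^\ii_c(\R^3)$. Indeed, first condition $\bP$ on all the particles being in the ball $B_R$. As $R\to\ii$, the mean interaction converges and the density converges in $L^1\cap L^{4/3}$, by monotone convergence. Next, translate all the particles by the same random vector, whose law is a smooth compactly supported mollifier. This preserves the interaction and mollifies the density, which again converges in $L^1\cap L^{4/3}$.

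Following~\cite{Palsson}, we consider the charge of the ball centered at $y$ whose boundary passes through $x$,
$$q=q(x,y):=Q(y,|x-y|),\qquad Q(y,r):=\int_{|z-y|\leq r}\rho(z)\,\rd z,$$
and we choose
\begin{equation}
\boxed{w_x(y):=\frac{G\big(q(x,y)\big)}{|x-y|}}
\label{eq:w}
\end{equation}
for a function $G:[0,\ii)\to[0,1]$.

\begin{lemma}[Mean self-energy]\label{lem:self}
Assume that $G$ is smooth, vanishes near $0$ and is constant near infinity. Let $H(u):=2\int_0^\ii\min(u,t)\,G'(t)^2\,\rd t$. Then
\begin{equation}
\iint\rho(x)|\nabla w_x(y)|^2\,\dx\,\dy\leq\iint\rho(x)\frac{H(q)}{|x-y|^4}\,\dx\,\dy<\ii.
\label{eq:self}
\end{equation}
\end{lemma}

\begin{proof}
A dot denotes $\partial_r$, whereas $\nabla$ and $\Delta$ act on $y$. Let $S$ be the sphere $\{x:|x-y|=r\}$, with outer normal $n=(x-y)/r$. By polar coordinates and the divergence theorem,
\begin{equation}
\dot Q=\int_S\rho,\qquad\nabla Q=\int_S\rho\,n,\qquad\Delta Q=\int_Sn\cdot\nabla\rho=\ddot Q-\frac2r\dot Q.
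\label{eq:wave}
\end{equation}
In particular $L:=\dot Q^2-|\nabla Q|^2\geq0$.

For fixed $x$, the function $f=G(q)$ is smooth, bounded and zero near $y=x$. With $h=|x-y|^{-1}$ we have $|\nabla(fh)|^2=h^2|\nabla f|^2+\operatorname{div}(f^2h\nabla h)$, and the flux of $f^2h\nabla h$ through large spheres tends to $0$. Hence $\int|\nabla w_x|^2=\int h^2G'(q)^2|\nabla q|^2$. Now $\nabla q=\nabla Q-\dot Qn$, and~\eqref{eq:wave} gives $\int_S\rho\,|\nabla Q-\dot Qn|^2=\dot QL$. The two integrals in~\eqref{eq:self} are thus $\int_0^\ii\alpha$ and $\int_0^\ii\beta$, where
$$\alpha(r):=\int\frac{G'(Q)^2\dot QL}{r^2}\,\dy,\qquad\beta(r):=\int\frac{H(Q)\dot Q}{r^4}\,\dy.$$

The function $Q$ is smooth, with compact support in $y$ when $r$ stays bounded. Inserting $\ddot Q=\Delta Q+2\dot Q/r$ and integrating by parts once in $y$, we find
\begin{align*}
\frac{\rd}{\rd r}\int\frac{H(Q)\dot Q}{r^3}\,\dy&=\int\frac{H'(Q)L}{r^3}\,\dy-\beta(r),\\
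\frac{\rd}{\rd r}\int\frac{H'(Q)\big(\dot Q^2+|\nabla Q|^2\big)}{2r^2}\,\dy&=\int\frac{H'(Q)L}{r^3}\,\dy+\int\frac{H''(Q)\dot QL}{2r^2}\,\dy.
\end{align*}
The last term is $-\alpha(r)$, since $H''=-2(G')^2$. Calling $m_1,m_2\geq0$ the two integrals on the left, we obtain $\alpha-\beta=(m_1-m_2)'$. Finally,
$$\int\dot Q\,\dy=4\pi Nr^2,\qquad|\nabla Q|\leq\dot Q\leq Cr^2,\qquad H(Q)\leq C\min(r^3,1),$$
and $H'$ is bounded. Thus $\beta$ is integrable, $m_1$ and $m_2$ tend to $0$ as $r\to0$, and $m_1$ tends to $0$ as $r\to\ii$. As $m_2\geq0$, we conclude that $\int_0^\ii\alpha\leq\int_0^\ii\beta$.
\end{proof}

Since $w_x$ is bounded and $O(|y|^{-1})$, the lemma shows that $w_x\in\dot H^1$ for $\rho$-almost every $x$. We can therefore use~\eqref{eq:one_body} with $\eta=\rho$, which gives
\begin{equation}
-8\pi\,\cE_{\rm ind}[\bP]\leq\iint\rho(x)\left(\frac{H(q)}{|x-y|^4}+8\pi\rho(y)\frac{1-G(q)}{|x-y|}\right)\dx\,\dy.
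\label{eq:two_terms}
\end{equation}
From now on we take, as in~\cite{Palsson},
$$G(u)=\frac{3u^{1/3}-u}2\quad\text{for $u\leq1$},\qquad G(u)=1\quad\text{for $u\geq1$}.$$
At constant density, $w_x$ is then the potential of a uniformly charged ball, as in~\cite{LN}. This $G$ is not smooth, but~\eqref{eq:two_terms} still holds. To see this, apply it to $G_k(u)=\int_0^u\chi_kG'$, where $\chi_k\in C_c^\ii((0,1),[0,1])$ tends to $1$ pointwise. Then $H_k\leq H$, and the second term converges by dominated convergence.

\subsubsection*{\textbf{Merging the two terms}}
Let $\kappa=4\pi/3$ and $A=\int(\kappa\rho)^{4/3}$, so that $8\pi=6\kappa$. Note that $q>0$ when $\rho(x)>0$ and $y\neq x$. The inequality between arithmetic and geometric means gives
\begin{equation}
\boxed{\frac{4\kappa\rho(y)}{|x-y|}\leq\frac{q}{|x-y|^4}+3\,\frac{(\kappa\rho(y))^{4/3}}{q^{1/3}}.}
\label{eq:AMGM}
\end{equation}
We insert this in~\eqref{eq:two_terms}. The last term can be integrated exactly: for fixed $y$, polar coordinates and the substitution $u=Q(y,r)$ yield
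$$\int\rho(x)\frac{1-G(q)}{q^{1/3}}\,\dx=\int_0^1\frac{1-G(u)}{u^{1/3}}\,\rd u=\frac3{10}.$$
The other term has the same form as the self-energy, and we arrive at
\begin{equation}
-8\pi\,\cE_{\rm ind}[\bP]\leq\frac{27}{20}A+\iint\rho(x)\frac{W(q)}{|x-y|^4}\,\dx\,\dy
\label{eq:one_term}
\end{equation}
with $W(u):=H(u)+\frac32u(1-G(u))$. This function vanishes at $0$ and is constant on $[1,\ii)$. On $(0,1)$ we have, with $v=u^{1/3}$,
$$W'(u)=\frac12\Big(\frac3v-8+6v-v^3\Big)+\frac32\big(1-2v+v^3\big)=\frac{p(v)}{2v},$$
where $p(v):=3-5v+2v^4$.

Borrowing a device from~\cite{LO}, we bound $W$ by the non-decreasing function $\xi(u)=\int_0^u(W')_+$. Its primitive $F(u)=\int_0^u\xi$ is convex. Since $Q(y,r)$ is the average of $\kappa r^3\rho$ over a ball, Jensen's inequality gives $\int F(Q(y,r))\,\dy\leq\int F(\kappa r^3\rho(y))\,\dy$. Using $r^{-4}=4\int_r^\ii s^{-5}\rd s$ and Tonelli's theorem, we get
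\begin{align}
\iint\rho(x)\frac{\xi(q)}{|x-y|^4}\,\dx\,\dy&=\int_0^\ii\!\!\int\frac{\xi(Q)\dot Q}{r^4}\,\dy\,\rd r=4\int_0^\ii\!\!\int\frac{F(Q)}{r^5}\,\dy\,\rd r\nonumber\\
&\leq4\int_0^\ii\!\!\int\frac{F(\kappa r^3\rho(y))}{r^5}\,\dy\,\rd r=A\int_0^\ii\frac{\xi(u)}{u^{4/3}}\,\rd u\nonumber\\
&=3A\int_0^1\frac{W'(u)_+}{u^{1/3}}\,\rd u=\frac92A\int_0^1p(v)_+\,\rd v.
\label{eq:Jensen}
\end{align}
The polynomial $p$ is convex, with $p(2/3)=5/81$, $p(7/10)<0$ and $p(1)=0$. It is therefore positive on $[0,2/3]$, at most $5/81$ on $[2/3,7/10]$, and non-positive on $[7/10,1]$. Thus
$$\int_0^1p_+\leq\int_0^{2/3}p+\frac1{30}\cdot\frac5{81}=\frac89+\frac{133}{2430}<\frac{17}{18}.$$
Together with~\eqref{eq:one_term} and~\eqref{eq:Jensen}, this proves the following, and hence~\eqref{eq:main}.

\begin{theorem}[Main estimate]\label{thm:main}
We have
$$\boxed{c_{\rm LO}\leq\left(\frac{4\pi}3\right)^{\frac13}\left(\frac9{40}+\frac34\int_0^1\big(3-5v+2v^4\big)_+\,\rd v\right).}$$
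In particular, $c_{\rm LO}\leq\frac{14}{15}(4\pi/3)^{1/3}<1.505$.
\end{theorem}

\begin{remark}[Link with P\'alsson's proof]\label{rmk:link}\rm
We refer to the account in the main text of~\cite{Palsson}. Our Lemmas~\ref{lem:Onsager} and~\ref{lem:self} play the roles of his Lemmas~S3 and~S2. He then uses a modified background in place of $\rho$, which leaves the variance $\mathcal S$ of a family of electric fields, with the wrong sign. It has to be absorbed by the gain $\mathcal A$ in Jensen's inequality. Both quantities are estimated through the curvature of an auxiliary function, and the outcome of four further lemmas and a proposition (S4--S8) is the narrow inequality $\mathcal S\leq\frac{199}{200}\mathcal A$.

All of this is replaced here by~\eqref{eq:AMGM} and $W\leq\xi$. At constant density~\eqref{eq:AMGM} is an equality, so the only price is the positive part in Theorem~\ref{thm:main}. Without it the integral would equal $9/10$, and the formula would give exactly the Lieb-Narnhofer constant. The loss is less than $4\,\%$.\hfill$\diamond$
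\end{remark}

\section{The variational estimate}\label{sec:variational}

It remains to prove the first half of~\eqref{eq:LLS}. Let $\mu,\nu$ be radial probability measures with $D(\mu,\mu)<\ii$. Write $\mu_{x,a}$ for the image of $\mu$ under $z\mapsto x+z/a$, and similarly for $\nu$. For a unit vector $e$ and $a,b>0$, set
$$\Psi_{\mu\nu}(a,b):=a^3b^3\Big(1+2D(\nu_{0,a},\nu_{e,b})-2D(\mu_{0,a},\nu_{e,b})-2D(\nu_{0,a},\mu_{e,b})\Big).$$
As in~\cite{LLS}, $I(\mu,\nu)$ is the infimum of $\int_{\R^3}f(|z|)|z|^{-7}\rd z$ over the continuous functions $f\geq0$ on $[0,\ii)$ such that $\Psi_{\mu\nu}(a,b)\leq f(a)+f(b)$ for all $a,b>0$.

\begin{theorem}[Lewin-Lieb-Seiringer]\label{thm:LLS}
For all such $\mu$ and $\nu$,
$$c_{\rm LO}\leq\frac32\Big(2I(\mu,\nu)D(\mu,\mu)^2\Big)^{\frac13}.$$
\end{theorem}

\begin{proof}
Let $t>0$ and $a(x)=t\rho(x)^{1/3}$. All integrals in $x$ and $y$ are over $\{\rho>0\}$. In~\eqref{eq:one_body} we take $w_x=V_{\mu_{x,a(x)}}$ and $\eta=\int\rho(x)\nu_{x,a(x)}\,\dx$. This is allowed, because $w_x(y)\leq|x-y|^{-1}$ and $D(\eta,\eta)\leq D(\rho,\rho)$ by Newton's theorem. After scaling and symmetrization in $x$ and $y$, the inequality becomes
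$$-\cE_{\rm ind}[\bP]\leq tD(\mu,\mu)\int\rho^{\frac43}+\iint\frac{\Psi_{\mu\nu}\big(|x-y|a(x),|x-y|a(y)\big)}{2t^6|x-y|^7}\,\dx\,\dy.$$
For any admissible $f$, the last term is at most
$$\iint\frac{f\big(|x-y|a(x)\big)}{t^6|x-y|^7}\,\dx\,\dy\leq\frac1{t^2}\int_{\R^3}\frac{f(|z|)}{|z|^7}\,\rd z\int\rho^{\frac43}.$$
Hence $c_{\rm LO}\leq tD(\mu,\mu)+t^{-2}I(\mu,\nu)$, and we minimize over $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CH} G.~K.-L. Chan and N.~C. Handy, \emph{Optimized Lieb-Oxford bound for the exchange-correlation energy}, Phys. Rev. A \textbf{59} (1999), 3075--3077.

\bibitem{CP} C. Cotar and M. Petrache, \emph{Equality of the jellium and uniform electron gas next-order asymptotic terms for Coulomb and Riesz potentials}, arXiv:1707.07664v5 (2019).

\bibitem{LLS19} M. Lewin, E.~H. Lieb and R. Seiringer, \emph{Floating Wigner crystal with no boundary charge fluctuations}, Phys. Rev. B \textbf{100} (2019), 035127.

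\bibitem{LLS} M. Lewin, E.~H. Lieb and R. Seiringer, \emph{Improved Lieb-Oxford bound on the indirect and exchange energies}, Lett. Math. Phys. \textbf{112} (2022), 92; arXiv:2203.12473.

\bibitem{Li} Y. Li, \emph{Improvement on the Lieb-Oxford bound}, Phys. Rev. A \textbf{114} (2026), 062811.

\bibitem{Lieb} E.~H. Lieb, \emph{A lower bound for Coulomb energies}, Phys. Lett. A \textbf{70} (1979), 444--446.

\bibitem{LL} E.~H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Graduate Studies in Mathematics 14, American Mathematical Society, 2001.

\bibitem{LN} E.~H. Lieb and H. Narnhofer, \emph{The thermodynamic limit for jellium}, J. Stat. Phys. \textbf{12} (1975), 291--310.

\bibitem{LO} E.~H. Lieb and S. Oxford, \emph{Improved lower bound on the indirect Coulomb energy}, Int. J. Quantum Chem. \textbf{19} (1981), 427--439.

\bibitem{Onsager} L. Onsager, \emph{Electrostatic interaction of molecules}, J. Phys. Chem. \textbf{43} (1939), 189--196.

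\bibitem{Palsson} G.~K. P\'alsson, \emph{The Lieb-Oxford constant lies below the ion-sphere value}, arXiv:2612.12980 (2026).

\bibitem{PBE} J.~P. Perdew, K. Burke and M. Ernzerhof, \emph{Generalized gradient approximation made simple}, Phys. Rev. Lett. \textbf{77} (1996), 3865--3868.

\end{thebibliography}

\end{document}
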